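\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eloc}{\varepsilon_{\mathrm{loc}}}
\newcommand{\eglob}{\varepsilon_{\mathrm{glob}}}
\newcommand{\esp}{\varepsilon_{\mathrm{sp}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp rates for the calibration of self-decomposable L\'evy models}
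\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for calibrating a self-decomposable L\'evy model from option prices at discrete strikes, jointly in the mesh $\Delta$ of the strikes and in the size of the pricing errors. The known risk bounds are never smaller than $\Delta^{3/2}$, however accurate the prices and however smooth the $k$-function. For a $k$-function of smoothness $s$, we show that the true cost of discrete strikes is $\Delta^s$ for the drift and for the $k$-function, and $\Delta^{s-1}$ for the jump activity $\alpha$. Our estimators adapt to $\alpha$ and to the noise level without loss, and they require only uncorrelated errors with finite variance. For the drift and the activity parameters, strikes from a fixed bounded window suffice. The lower bounds hold in the discrete regression model, cover exact prices, and match the upper bounds up to constants.
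\end{abstract}

\section{Introduction}

The nonparametric calibration of exponential L\'evy models from option prices goes back to Cont and Tankov \cite{CT} and to Belomestny and Rei{\ss} \cite{BR}, who treated processes of finite jump activity. Trabs \cite{T14} carried the spectral method of \cite{BR} over to pure-jump processes with drift $\gamma$ and jump measure
\[
 \nu(\mathrm dx)=\frac{k(x)}{|x|}\di x,\qquad \alpha:=k(0+)+k(0-)<\infty .
\]
This class contains the variance gamma model and other self-decomposable processes. Suppose that prices with maturity $T$ are observed at log-strikes with mesh $\Delta$, with errors of standard deviation $\delta_j$. Let $k$ have $s$ derivatives away from zero and let $\bar\alpha$ be a known bound for $\alpha$. Theorems 3.2 and 3.4 in \cite{T14} give the rates
\begin{equation}\label{old}
 \esp^{\frac{2s}{2s+2T\bar\alpha+1}},\qquad
 \esp^{\frac{2(s-1-j)}{2s+2T\bar\alpha+1}},\qquad
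 \esp^{\frac{2s}{2s+2T\bar\alpha+5}},\qquad\text{where }
 \esp:=\Delta^{3/2}+\Delta^{1/2}\max_j\delta_j .
\end{equation}
They refer to $\gamma$, to the coefficients $\alpha_0=\alpha,\alpha_1,\dots,\alpha_{s-2}$ that describe $k$ at zero, and to the function $k_e(x)=\sgn(x)e^xk(x)$, respectively. The supplement to \cite{T14} proves lower bounds in a white noise model that match up to a logarithmic factor.

The term $\Delta^{3/2}$ comes from interpolating the prices. It dominates as soon as the errors are smaller than the mesh, and this is a relevant case. In the simulations of \cite{T14}, $\esp$ is about $0.168$, to which the errors contribute less than $0.01$. To our knowledge, later work has not improved \eqref{old}. S\"ohl and Trabs \cite{ST} study quadratic splines numerically. The theory of confidence sets in S\"ohl \cite{So} and of adaptive quantile estimation in Trabs \cite{T15} models option prices in white noise, where the discreteness of the strikes is invisible. Qin and Todorov \cite{QT} let the maturity tend to zero. The obstacle to interpolation of higher order is that the call price is singular at the unknown point $T\gamma$. Its Sobolev regularity stays below $T\alpha+3/2$ for every $s$.

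We show that this singularity costs nothing. Write $\eloc$ and $\eglob$ for purely stochastic noise levels, which are at most of order $\Delta^{1/2}\max_j\delta_j$ under the assumptions of \cite{T14}. We replace \eqref{old} by
\begin{equation}\label{new}
 \Delta^s+\eloc^{\frac{2s}{2s+2T\alpha+1}},\qquad
 \Delta^{s-1-j}+\eloc^{\frac{2(s-1-j)}{2s+2T\alpha+1}},\qquad
 \Delta^s+\eglob^{\frac{2s}{2s+2T\alpha+5}},
\end{equation}
and we prove that these rates are optimal up to constants. The first two need strikes only in a fixed neighbourhood of $T\gamma$, whereas \cite{T14} needs a range that exhausts the real line. The third needs a range of order $\log(1/\Delta)$. The exponents contain the true activity $\alpha$. In \cite{T14}, adaptation to $\alpha$ uses a second sample, sub-Gaussian errors and known noise levels; none of these is needed here.

Our estimators never interpolate the prices alone, but always the residuals with respect to a candidate. The main work is to show that the difference of two option functions obeys a Bernstein-type inequality as if it were smooth, although neither function is. For the lower bounds we construct self-decomposable models whose prices agree exactly outside prescribed short intervals.

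Several ingredients have predecessors. We take the expansion of the characteristic exponent from \cite{T14}. Fitting a singular term to restore the order of an interpolation scheme is known in approximation theory; see Arandiga et al.\ \cite{ACDD} and, closest to our use, Lipman and Levin \cite{LL}, who allow an unknown location and exponent. Batenkov \cite{Ba} treats Fourier data. Minimum distance estimators for L\'evy processes appear in Neumann and Rei{\ss} \cite{NR}. Our selection rule is a variant of those of Lepski \cite{Le} and Goldenshluger and Nemirovski \cite{GN}, with thresholds set by the bias instead of the variance. For direct regression, rates that remain sharp as the noise vanishes were obtained by DeVore et al.\ \cite{DV}.

Section \ref{sec:model} introduces the model. Section \ref{sec:est} defines the estimators and states their rates, and Section \ref{sec:low} states the lower bounds. Section \ref{sec:disc} compares the results with \eqref{old} and names their limitations. The proofs are in Section \ref{sec:proofs} and the Appendix.

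\section{The model}\label{sec:model}

We write $\F f(u)=\int e^{iux}f(x)\di x$, $\br u=1+|u|$ and $\|\cdot\|_p$ for the norm of $L^p(\R)$. The relation $\lesssim$ hides a constant that depends only on $T$, $s$, $R$ and on the objects $I,J,\chi,\eta,m,K$ fixed below. The relation $\asymp$ means $\lesssim$ in both directions.

\subsection{L\'evy processes and smoothness classes}

A \emph{model} is a pair $\theta=(\gamma,k)$ with $\gamma\in\R$ and $k\ge0$ such that $\int(1\wedge|x|)\,\nu(\mathrm dx)<\infty$, $k_e\in L^1(\R)$ and the martingale condition
\begin{equation}\label{mart}
 \gamma+\int(e^x-1)\frac{k(x)}{|x|}\di x=0
\end{equation}
holds. Let $X$ be the finite variation L\'evy process with drift $\gamma$ and jump measure $\nu$. It is self-decomposable if $k$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$; see \cite[Section 15]{Sa}. We do not need this monotonicity for the upper bounds. For a fixed maturity $T>0$, the L\'evy--Khintchine formula and \eqref{mart} give $\varphi(u):=\E[e^{(1+iu)X_T}]=e^{T\psi(u)}$, where
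\begin{equation}\label{psi}
 \psi(u)=i\gamma u+\int(e^{iux}-1)\frac{k_e(x)}{x}\di x,\qquad \psi'(u)=i\gamma+i\F k_e(u).
\end{equation}
Derivatives of $k_e$ are always weak derivatives on $\R\setminus\{0\}$. We put
\[
 \alpha_\pm:=k(0\pm),\qquad \alpha_j:=\frac{k_e^{(j)}(0+)-k_e^{(j)}(0-)}{j!},\qquad\text{so that }\alpha_0=\alpha_++\alpha_-=\alpha .
\]
By Leibniz' rule, the $\alpha_j$ are the coefficients defined recursively in \cite[Proposition 2.2]{T14}.

\begin{definition}
Let $s\in\mathbb N$ and $R>0$.
\begin{enumerate}
\item[(i)] $\cG_s(R)$ consists of the models with $|\gamma|\le R$ and $\|k_e^{(l)}\|_1\le R$ for $l=0,\dots,s$.
\item[(ii)] $\cH_s(R)$ consists of the models with $|\gamma|\le R$, $\|k_e\|_1\le R$, $\E[e^{2X_T}]\le R$ and $\|k_e^{(l)}\|_2\le R$ for $l=0,\dots,s$.
\end{enumerate}
\end{definition}

The classes $\cG_s(R,\bar\alpha)$ and $\cH_s(R,\bar\alpha)$ of \cite{T14} are contained in $\cG_s(2^sR)$ and $\cH_s(R)$, respectively.

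\subsection{Option prices}

At log-forward moneyness $x$, the call price in units of the initial asset price is $\mathcal C(x)=\E[(e^{X_T}-e^x)_+]\in[0,1]$. The option function $\cO(x)=\cO_\theta(x):=\mathcal C(x)-(1-e^x)_+$ is the price of the out-of-the-money option. It is continuous and integrable, and the formula of Carr and Madan \cite{CM} (see also \cite{BR}) reads
\begin{equation}\label{CM}
 q(u)\,\F\cO(u)=1-\varphi(u),\qquad q(u):=u(u-i).
\end{equation}
Since $(\partial^2-\partial)(1-e^x)_+$ is the Dirac mass at zero, it follows that $q\,\F\mathcal C=-\varphi$ in the sense of distributions. On $\cH_s(R)$ we have $0\le\cO(x)\lesssim e^{-|x|}$, because $(e^y-e^x)_+\le e^{2y-x}$ and $(e^x-e^y)_+\le e^x$.

We observe, at deterministic points $x_1<\dots<x_N$ which we call strikes,
\begin{equation}\label{obs}
 O_j=\cO(x_j)+\delta_j\xi_j,\qquad j=1,\dots,N.
\end{equation}
The $\xi_j$ are centred and uncorrelated with variance one. The noise levels $\delta_j\ge0$ are unknown and may vanish.

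\subsection{The singular part of the characteristic exponent}

For $s\ge2$ and a real vector $p=(\gamma,\alpha_+,\alpha_-,\lambda,\alpha_1,\dots,\alpha_{s-2})$ define, with the principal logarithm,
\[
 \Psi_p(u):=i\gamma u+\lambda-\alpha_+\log(-iu)-\alpha_-\log(iu)+\sum_{j=1}^{s-2}(j-1)!\,\alpha_j\Big(\frac iu\Big)^j,\qquad u\ne0 .
\]
For such vectors we again write $\alpha=\alpha_0=\alpha_++\alpha_-$. The next lemma restates Lemma 2.1 and Proposition 2.2 of \cite{T14} for our larger classes. Its short proof is in the Appendix.

\begin{lemma}\label{lem:exp}
On $\cG_s(R)\cup\cH_s(R)$ we have $|\alpha_j|\lesssim1$ for $j\le s-1$, $|\varphi(u)|\asymp\br u^{-T\alpha}$ and
\begin{equation}\label{ibp}
 \F k_e(u)=\sum_{j=0}^{s-1}j!\,\alpha_j\Big(\frac iu\Big)^{j+1}+\Big(\frac iu\Big)^s\F[k_e^{(s)}](u).
\end{equation}
If $s\ge2$ and $\theta\in\cG_s(R)$, then $\alpha_\pm\le R$ and $|\alpha_j|\le R$. Moreover, there is a real $\lambda$ with $|\lambda|\le(s+1)R$ such that the resulting vector $p(\theta)$ satisfies
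\[
 |\psi(u)-\Psi_{p(\theta)}(u)|\le2R|u|^{1-s},\qquad u\neq0 .
\]
\end{lemma}

\section{Estimation procedure}\label{sec:est}

\subsection{Definition of the estimators}

Both estimators follow one rule. Given a mesh $\Delta\in(0,1]$, the \emph{levels} are the numbers $U\in\{1,2,4,\dots\}$ with $U\le1/\Delta$. Every candidate is tested at every level. Its \emph{depth} is the number of consecutive tests that it passes, starting at $U=1$. \emph{The estimator is a candidate of maximal depth.}

\subsubsection*{The parameters $\gamma$ and $\alpha_j$}

Fix a bounded open interval $I$ and a compact interval $J\subset I$.

\begin{assumption}\label{ass:loc}
Every closed subinterval of $I$ of length $\Delta\in(0,1]$ contains a strike. We set $\eloc:=\Delta^{1/2}\max\{\delta_j:x_j\in I\}$.
\end{assumption}

The candidates are the points of the box
\[
 \cP:=\{p:\ T\gamma\in J,\ \alpha_\pm\in[0,R],\ |\lambda|\le(s+1)R,\ |\alpha_j|\le R\text{ for }1\le j\le s-2\}\subset\R^{s+2}.
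\]
Fix a smooth even function $\eta:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $(-1,1)$. The singular part of the call price proposed by $p$ is the real function
\[
 g_p:=\F^{-1}G_p,\qquad G_p:=-\eta\,e^{T\Psi_p}/q .
\]
Fix also $\chi\in C_c^\infty(I)$ with values in $[0,1]$ and equal to one near $J$, and an integer $m\ge2TR+s+2$. For $i\in\mathbb Z$ choose a node $t_i\in[2i\Delta,(2i+1)\Delta]$ as follows. If this interval lies in $I$, let $t_i$ be a strike $x_j$ and put
\[
 Y_i:=\chi(x_j)\big(O_j+(1-e^{x_j})_+\big).
\]
Otherwise choose $t_i\notin I$ and put $Y_i:=0$. In both cases $\E Y_i=(\chi\mathcal C)(t_i)$. Given values at the nodes, let $Q$ denote the function that equals, on each $[t_i,t_{i+1})$, the polynomial of degree less than $m$ interpolating them at $t_i,\dots,t_{i+m-1}$. Let $P_U$ be the Fourier multiplier with symbol $\mathbf 1_{[U,2U]}$. With a constant $K$ specified below, $p$ passes the test at level $U$ if
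\begin{equation}\label{test1}
 \big\|\omega_{U,p}\,P_U(QY-Qg_p)\big\|_2<K\,U^{-(s+T\alpha+1/2)},\qquad \omega_{U,p}(x):=\br{U(x-T\gamma)}^{-3/4}.
\end{equation}
Here $\gamma$ and $\alpha$ are those of the candidate. The selected candidate provides the estimators $\hat\gamma$ and $\hat\alpha_0,\dots,\hat\alpha_{s-2}$.

\subsubsection*{The function $k_e$}

\begin{assumption}\label{ass:glob}
We have $\Delta:=\max_j(x_{j+1}-x_j)\le1$ and $A:=\min(x_N,-x_1)\ge1$. We set
\[
 \eglob^2:=\sum_{j<N}(x_{j+1}-x_j)^2(1+x_j^2)\,\delta_j^2 .
\]
\end{assumption}

Now the candidates are the models $\theta\in\cH_s(R)$. A candidate with activity $\alpha$ passes the test at level $U$ if
\begin{equation}\label{test2}
 \Big\|\F\Big[\sum_{j<N}x_j^n\big(O_j-\cO_\theta(x_j)\big)\mathbf 1_{[x_j,x_{j+1})}\Big]\Big\|_{L^2[-U,U]}<U^{-(s+T\alpha+2)}\qquad\text{for }n=0,1.
\end{equation}
The selected model provides $\hat k_e$.

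Both selections can be made measurable. The finitely many tests are strict inequalities that depend continuously on a finite-dimensional vector, namely $p$ or $(\alpha,\cO_\theta(x_1),\dots,\cO_\theta(x_N))$. Hence the maximal depth is attained in any fixed sequence of candidates whose vectors are dense, and we take the first member that attains it.

\subsection{Convergence rates}

In both theorems $\alpha$ denotes the activity of the true model.

\begin{theorem}\label{thm:par}
Let $s\ge2$ and $R>0$, and grant Assumption \ref{ass:loc}. Let $K$ be a sufficiently large constant, depending only on $T,s,R,J,\chi,\eta$ and $m$. Then, uniformly over all $\theta\in\cG_s(R)$ with $T\gamma\in J$,
\[
 \E_\theta\big[|\hat\gamma-\gamma|^2\big]^{1/2}\lesssim h^s,\qquad
 \E_\theta\big[|\hat\alpha_j-\alpha_j|^2\big]^{1/2}\lesssim h^{s-1-j},\quad j=0,\dots,s-2,
\]
where $h:=\Delta+\eloc^{2/(2s+2T\alpha+1)}$.
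\end{theorem}

The choice $J=[-TR,TR]$ covers the whole class $\cG_s(R)$.

\begin{theorem}\label{thm:k}
Let $s\ge1$ and $R>0$, and grant Assumption \ref{ass:glob}. Then, uniformly over all $\theta\in\cH_s(R)$,
\[
 \E_\theta\big[\|\hat k_e-k_e\|_2^2\big]^{1/2}\lesssim h^s,\qquad
 h:=\Delta+\eglob^{2/(2s+2T\alpha+5)}+(Ae^{-A})^{1/(s+T\alpha+2)} .
\]
The last summand may be omitted if $A\ge(s+T\alpha+3)\log(1/\Delta)$.
\end{theorem}

\begin{remark}
The selected model has a nonnegative jump density and satisfies \eqref{mart}, so no correction step is needed. The proof also works when the candidates are restricted to any subset of $\cH_s(R)$ that contains the true model, for instance to the self-decomposable ones.
\end{remark}

\section{Lower bounds}\label{sec:low}

For $\bar\alpha>0$ let $\mathcal S(\bar\alpha)$ be the set of self-decomposable models with $\alpha\le\bar\alpha$ and $|T\gamma|\le1/2$.

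\begin{assumption}\label{ass:low}
The $\xi_j$ are independent and standard normal. The strikes in $[-1,1]$ are at least $\Delta_*>0$ apart and have noise levels $\delta_j\ge\delta_*\ge0$. We set $\varepsilon_*:=\Delta_*^{1/2}\delta_*$.
\end{assumption}

Outside $[-1,1]$ there may be arbitrarily many exact prices.

\begin{theorem}\label{thm:low}
Let $s\in\mathbb N$ and $\bar\alpha>0$, and grant Assumption \ref{ass:low}. There are $R_0,c_*>0$, depending only on $T,s$ and $\bar\alpha$, such that the following holds for $R\ge R_0$ and $\Delta_*+\varepsilon_*\le c_*$. The infima are over all estimators based on \eqref{obs}.
\begin{enumerate}
\item[(i)] If $s\ge2$, then with $h_*:=\Delta_*+\varepsilon_*^{2/(2s+2T\bar\alpha+1)}$ and $j=0,\dots,s-2$,
\begin{align*}
 \inf_{\hat\gamma}\sup_{\theta\in\cG_s(R)\cap\mathcal S(\bar\alpha)}\E_\theta\big[|\hat\gamma-\gamma|^2\big]^{1/2}&\ge c_*h_*^s,\\
 \inf_{\hat\alpha_j}\sup_{\theta\in\cG_s(R)\cap\mathcal S(\bar\alpha)}\E_\theta\big[|\hat\alpha_j-\alpha_j|^2\big]^{1/2}&\ge c_*h_*^{s-1-j}.
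\end{align*}
\item[(ii)] If $s\ge1$, then
\[
 \inf_{\hat k_e}\sup_{\theta\in\cH_s(R)\cap\mathcal S(\bar\alpha)}\E_\theta\big[\|\hat k_e-k_e\|_2^2\big]^{1/2}\ge c_*\big(\Delta_*+\varepsilon_*^{2/(2s+2T\bar\alpha+5)}\big)^s .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Take strikes with spacings of order $\Delta$ and noise levels $\delta_j$ of order $\delta\,w(x_j)$, where $\delta\ge0$ and $w$ is a fixed positive continuous function with $w(x)=O(\br x^{-2})$. Then $\eloc$, $\eglob$ and $\varepsilon_*$ are all of order $\Delta^{1/2}\delta$. If $A\ge(s+T\bar\alpha+3)\log(1/\Delta)$, the three theorems show that \eqref{new} with $\alpha=\bar\alpha$ gives the minimax rates on the classes of Theorem \ref{thm:low}, uniformly in $\Delta$ and $\delta$ with $\Delta+\Delta^{1/2}\delta$ small. For $\gamma$ and $\alpha_j$, neither the decay of $w$ nor the growth of $A$ is needed. The models used in the proof also lie in the smaller classes of \cite{T14}.
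\end{remark}

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:par} and \ref{thm:k} contain the rates \eqref{old}. Indeed, $\eloc\le\esp$ and $\Delta\le\esp^{2/3}$, and the hypotheses of \cite[Theorem 3.4]{T14} give $\eglob\lesssim\esp$ and $Ae^{-A}\lesssim\Delta^2\le\esp^{4/3}$. Under the hypotheses of \cite{T14}, our bounds are of strictly smaller order whenever $\max_j\delta_j=o(\Delta)$ or $\alpha<\bar\alpha$. In the remaining case, Theorem \ref{thm:low} removes the logarithmic gap to the lower bound.

The table compares the bounds for negligible noise and a sufficiently wide range of strikes. The numerical columns use $s=6$, $T=1/4$ and $\alpha=10$ from the variance gamma example in \cite{T14}, with the most favourable choice $\bar\alpha=\alpha$.
\[
\begin{array}{l|ll|ll}
 &\text{bound \eqref{old}}&\text{example}&\text{minimax rate}&\text{example}\\ \hline
 \gamma&\Delta^{3s/(2s+2T\bar\alpha+1)}&\Delta&\Delta^s&\Delta^6\\
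 \alpha&\Delta^{3(s-1)/(2s+2T\bar\alpha+1)}&\Delta^{5/6}&\Delta^{s-1}&\Delta^5\\
 k_e&\Delta^{3s/(2s+2T\bar\alpha+5)}&\Delta^{9/11}&\Delta^s&\Delta^6
\end{array}
\]
The activity thus determines how strongly the noise is amplified, but it has no influence on the order of the discretization error.

The window in Theorem \ref{thm:par} can be arbitrarily short, but strikes near $T\gamma$ are indispensable. The proof of Theorem \ref{thm:low}(i) exhibits two models with different $\gamma$ and $\alpha_j$ whose prices coincide outside an arbitrarily short interval containing $T\gamma$.

Our results concern attainable accuracy, and the estimators are more expensive than the spectral ones. They require a nonconvex search, over an $(s+2)$-dimensional box for the parameters and over a function class for $k_e$. They use $s$ and $R$, and we have not computed $K$ numerically. We do not claim that the term involving $A$ in Theorem \ref{thm:k} is sharp.

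\section{Proofs}\label{sec:proofs}

We abbreviate $a:=T\alpha$. Quantities that belong to a second candidate carry a tilde.

\subsection{The selection rule}

The \emph{true candidate} is $p(\theta)$ or $\theta$, respectively.

\begin{lemma}\label{lem:sel}
Let $h\ge\Delta$, $0<r\le s$ and $c_0\in(0,1]$. Assign to each candidate a loss $\ell\in[0,C]$. Suppose that at every level $U\le c_0/h$:
\begin{enumerate}
\item[(a)] the true candidate fails with probability at most $C(hU)^{2s+1}$;
\item[(b)] if the true candidate passes, then every candidate that passes has loss at most $CU^{-r}$.
\end{enumerate}
Then the selected candidate satisfies $\E[\ell^2]\le C'h^{2r}$, where $C'$ depends only on $C$, $c_0$ and $s$.
\end{lemma}

\begin{proof}
The claim is trivial if $h>c_0$. Otherwise let $U_*$ be the largest level not exceeding $c_0/h$. The selected candidate is at least as deep as the true one. If the latter passes all tests up to $U_*$, the loss is therefore at most $CU_*^{-r}$. If it first fails at $U\le U_*$, the loss is at most $C(U/2)^{-r}$, also when $U=1$. Thus
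\[
 \E[\ell^2]\le C^2U_*^{-2r}+C^3\sum_{U\le U_*}(U/2)^{-2r}(hU)^{2s+1}.
\]
The sum is geometric with ratio at least two, and $c_0/2<hU_*\le1$.
\end{proof}

\subsection{Upper bound for $\gamma$ and $\alpha_j$ (Theorem \ref{thm:par})}

Consecutive nodes are between $\Delta$ and $3\Delta$ apart. Hence $Qf=\sum_if(t_i)b_i$, where the functions $b_i$ are uniformly bounded and have supports of length $\lesssim\Delta$ with bounded overlap. Since $Q$ reproduces polynomials of degree less than $m$, Taylor's formula gives
\[
 |f-Qf|\lesssim\Delta^{n-1}\int_{t_i}^{t_{i+m-1}}|f^{(n)}|\quad\text{on }[t_i,t_{i+1}),\qquad1\le n\le m.
\]
Squaring, integrating and summing over $i$ yields
\begin{equation}\label{Q}
 \|f-Qf\|_2\lesssim\Delta^n\|u^n\F f\|_2\quad(1\le n\le m),\qquad \|f-Qf\|_2\lesssim\Delta^{1/2}\|f'\|_1 .
\end{equation}
Directly from the definition of $G_p$ we have, uniformly in $p\in\cP$ and for each fixed $n\ge0$,
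\begin{equation}\label{symbol}
 \big|\partial_u^n\big(e^{-iT\gamma u}G_p(u)\big)\big|\lesssim\br u^{-a-2-n},\qquad |G_p(u)|\asymp|u|^{-a-2}\quad\text{for }|u|\ge1 .
\end{equation}

The first lemma shows that $g_p$ captures the singularity of the localized call price.

\begin{lemma}\label{lem:loc}
Let $\theta\in\cG_s(R)$ with $T\gamma\in J$, and let $p=p(\theta)$. Then $f_0:=\chi\mathcal C-g_p$ satisfies $|\F f_0(u)|\lesssim\br u^{-(s+a+1)}$.
\end{lemma}

\begin{proof}
Put $f_1:=\mathcal C*\F^{-1}[1-\eta]$ and $f_2:=\mathcal C-f_1-g_p$, so that
\[
 f_0=\chi f_1+\chi f_2-(1-\chi)g_p .
\]
Since $0\le\mathcal C\le1$, every derivative of $f_1$ is uniformly bounded. Thus $\chi f_1$ lies in a bounded subset of the Schwartz space.

By $q\F\mathcal C=-\varphi$ and Lemma \ref{lem:exp}, we have $|\F f_2|=|\eta(\varphi-e^{T\Psi_p})/q|\lesssim\br u^{-(s+a+1)}$. Convolution with the Schwartz function $\F\chi$ preserves this bound.

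Finally, \eqref{symbol} shows that $\partial_u^n(u^le^{-iT\gamma u}G_p)$ is bounded in $L^1$ for $n\ge l$. Hence $|g_p^{(l)}(x)|\lesssim|x-T\gamma|^{-n}$ for $x\ne T\gamma$. As $1-\chi$ vanishes near $J$, the function $(1-\chi)g_p$ also lies in a bounded subset of the Schwartz space.
\end{proof}

The second lemma controls the effect of a shift of the singularity, uniformly down to $\alpha=0$.

\begin{lemma}\label{lem:TV}
For $p\in\cP$ and $U\ge2$, the second derivative of $\F^{-1}[\eta(\cdot/U)G_p]$ is a measure of total variation $\lesssim U^{-a}$.
\end{lemma}

\begin{proof}
With $v=u/U$ and $a_\pm=T\alpha_\pm\ge0$, its Fourier transform equals
\[
 U^{-a}e^{T\lambda}\cdot e^{iT\gamma u}(1-iv)^{-a_+}(1+iv)^{-a_-}\cdot M(v),
\]
where
\[
 M(v)=\eta(v)\frac{v}{v-i/U}\Big(1+\frac iv\Big)^{a_+}\Big(1-\frac iv\Big)^{a_-}\exp\Big(T\sum_{j=1}^{s-2}(j-1)!\,\alpha_j\Big(\frac i{Uv}\Big)^j\Big).
\]
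The middle factor is the characteristic function of a shifted difference of gamma variables. Moreover, $|M-1|+|M'|\lesssim\br v^{-1}$, and so $\|\F^{-1}[M-1]\|_1\lesssim\|M-1\|_{H^1}\lesssim1$. Dilations preserve the total variation, and the claim follows.
\end{proof}

We come to the main deterministic step.

\begin{prop}\label{prop:par}
There is a constant $c_0\in(0,1]$ with the following property. If $p,\tilde p\in\cP$ both pass the test \eqref{test1} at a level $U\le c_0/\Delta$, then
\[
 |\tilde\gamma-\gamma|\lesssim U^{-s},\qquad|\tilde\alpha_j-\alpha_j|\lesssim U^{-(s-1-j)},\quad j=0,\dots,s-2 .
\]
\end{prop}

\begin{proof}
By symmetry assume $a\le\tilde a$. Since $\cP$ is bounded, we may assume that $U$ exceeds a large constant. Put $f:=g_{\tilde p}-g_p$ and
\[
 z(v):=\exp\big(T(\Psi_{\tilde p}-\Psi_p)(Uv)\big),\qquad v\ge\frac1{2U}.
\]
Then $\F f(Uv)=G_p(Uv)(z(v)-1)$ and $|z(v)|\asymp(Uv)^{a-\tilde a}\lesssim1$. Bounds at negative frequencies follow by complex conjugation. We can write $z(v)=e^{i\beta v}z_0(v)$ with
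\begin{equation}\label{logder}
 \beta:=TU(\tilde\gamma-\gamma),\qquad \frac{z_0'(v)}{z_0(v)}=\sum_{j=0}^{s-2}\frac{\beta_j}{v^{j+1}},\qquad \beta_j:=-Ti^jj!\,\frac{\tilde\alpha_j-\alpha_j}{U^j}.
\end{equation}
Note that $|\beta|\lesssim U$ and $|\beta_j|\lesssim1$. We measure the distance between the candidates by
\[
 \rho:=\sup\Big\{\Big|\int(z-1)\phi\Big|:\ \phi\in C_c^\infty((1,2);\mathbb C),\ \|\phi\|_{H^1}\le1\Big\}<\infty .
\]
Fix $\phi_0\in C_c^\infty(1,2)$ with integral one and let $\rho_0:=1/(2\|\phi_0\|_{H^1})$.

\smallskip
\emph{Step 1: If $\rho\le\rho_0$, then}
\begin{equation}\label{coef}
 |\beta|+\sum_j|\beta_j|+|z_0(1)-1|\lesssim\rho .
\end{equation}
On $[1,2]$ we have $|z_0|+|z_0'|\lesssim U^{a-\tilde a}$. An integration by parts gives
\[
 \frac12\le\Big|\int z\phi_0\Big|\lesssim\frac{U^{a-\tilde a}}{1+|\beta|}.
\]
Therefore $|\beta|\lesssim1$ and $|z|\asymp1$ on $[1,2]$, so $1/z$ is bounded in $C^2[1,2]$. For each fixed $w\in C_c^\infty(1,2)$ it follows that
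\[
 \Big|\int w\,\frac{z'}z\Big|=\Big|\int(z-1)\Big(\frac wz\Big)'\Big|\lesssim\rho .
\]
Let $w$ run through a system that is biorthogonal to the linearly independent functions $1,v^{-1},\dots,v^{-(s-1)}$. By \eqref{logder} this gives $|\beta|+\sum_j|\beta_j|\lesssim\rho$. Hence $|z'|\lesssim\rho$ on $[1,2]$. Together with $|\int(z-1)\phi_0|\lesssim\rho$ we obtain $|z(1)-1|\lesssim\rho$, and \eqref{coef} follows.

\smallskip
\emph{Step 2: For $\Delta U\le1$ and every value of $\rho$,}
\begin{equation}\label{alias}
 \|f-Qf\|_2\lesssim(\Delta U)^{1/2}\,U^{-a-3/2}\rho .
\end{equation}
Let first $\rho>\rho_0$. We use only $|\F f|\lesssim\br u^{-a-2}$ and split $f$ at frequency $U$. The first bound in \eqref{Q}, with $n=m$ for the low part and $n=1$ for the high part, gives $\|f-Qf\|_2\lesssim\Delta U\cdot U^{-a-3/2}$. This implies \eqref{alias}.

Now let $\rho\le\rho_0$. Since $z_0$ is bounded, integrating $z_0'$ from $1$ and using \eqref{logder} and \eqref{coef} shows
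\[
 |z(v)-1|\lesssim\rho v^{1-s}\quad\Big(\frac1{2U}\le v\le1\Big),\qquad |z_0(v)-1|\lesssim\rho(1+|\log v|)\quad\Big(v\ge\frac12\Big).
\]
Let $p^\circ$ be the vector $\tilde p$ with its drift replaced by $\gamma$, and put $\eta_U:=\eta(\cdot/U)$. We decompose $f=f_1+f_2+f_3$ by
\[
 \F f_1=(1-\eta_U)\F f,\qquad \F f_2=\eta_U(G_{p^\circ}-G_p),\qquad \F f_3=\eta_U(G_{\tilde p}-G_{p^\circ}).
\]
The two pointwise bounds and $m\ge a+s+2$ yield
\[
 \|u^m\F f_1\|_2\lesssim\rho U^{m-a-3/2},\qquad\|u\F f_2\|_2\lesssim\rho U^{-a-1/2}.
\]
Further, $f_3=g^\circ(\cdot-\beta/U)-g^\circ$ with $g^\circ=\F^{-1}[\eta_UG_{p^\circ}]$. Lemma \ref{lem:TV} gives
\[
 \|f_3'\|_1\lesssim|\beta|U^{-1}U^{-\tilde a}\lesssim\rho U^{-a-1}.
\]
By \eqref{Q}, the three parts contribute at most a constant times $\rho U^{-a-3/2}$ multiplied by $(\Delta U)^m$, $\Delta U$ and $(\Delta U)^{1/2}$, respectively. This proves \eqref{alias}.

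\smallskip
\emph{Step 3: We have}
\begin{equation}\label{dual}
 \rho\lesssim U^{a+3/2}\|\omega_{U,p}P_Uf\|_2 .
\end{equation}
For $\phi$ as in the definition of $\rho$, put $\Phi(u):=U^{-1}\phi(u/U)\,e^{iT\gamma u}/G_p(u)$. Then
\[
 \int(z-1)\phi=\int\F f(u)\,e^{-iT\gamma u}\Phi(u)\di u=\int P_Uf(x)\,\F\Phi(x-T\gamma)\di x .
\]
By \eqref{symbol}, $\|\br{Ux}\F\Phi\|_2\lesssim\|\Phi\|_2+U\|\Phi'\|_2\lesssim U^{a+3/2}$. The Cauchy--Schwarz inequality gives \eqref{dual}.

\smallskip
\emph{Step 4.} We have $\omega_{U,p}\le\br\beta^{3/4}\omega_{U,\tilde p}$ and $a\le\tilde a$. Since both candidates pass the test,
\[
 \|\omega_{U,p}P_UQf\|_2\le2K\br\beta^{3/4}U^{-(s+a+1/2)} .
\]
As $\omega_{U,p}P_U$ is a contraction of $L^2$, combining this with \eqref{alias} and \eqref{dual} gives
\[
 \rho\lesssim\br\beta^{3/4}U^{1-s}+(\Delta U)^{1/2}\rho .
\]
For small $c_0$ the last term is absorbed, and $\rho\lesssim\br\beta^{3/4}U^{1-s}$. From $|\beta|\lesssim U$ and $s\ge2$ we get $\rho\lesssim U^{-1/4}$, so $\rho\le\rho_0$ for large $U$. Now \eqref{coef} shows $|\beta|\lesssim1$, and hence $\rho\lesssim U^{1-s}$. A second application of \eqref{coef} proves the proposition.
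\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
We apply Lemma \ref{lem:sel} with $r=s$ for $\gamma$ and $r=s-1-j$ for $\alpha_j$. The true candidate $p=p(\theta)$ lies in $\cP$ by Lemma \ref{lem:exp}, and condition (b) is Proposition \ref{prop:par}. To check (a), write
\[
 QY-Qg_p=f_0-(f_0-Qf_0)+Z,\qquad Z:=\sum_i(Y_i-\E Y_i)\,b_i .
\]
Lemma \ref{lem:loc} gives $\|P_Uf_0\|_2\lesssim U^{-(s+a+1/2)}$. Splitting $f_0$ at frequency $1/\Delta$ and using \eqref{Q} with $n=m$ and $n=1$, we also get
\[
 \|f_0-Qf_0\|_2\lesssim\Delta^{s+a+1/2}\le U^{-(s+a+1/2)}.
\]
These constants do not involve $K$. Choose $K$ so large that the two terms together contribute at most half of the threshold in \eqref{test1}.

The convolution kernel $\kappa_U$ of $P_U$ has $\|\kappa_U\|_2^2=U/(2\pi)$. Since the errors are uncorrelated, the Cauchy--Schwarz inequality yields
\[
 \E|P_UZ(x)|^2\le\max_{x_j\in I}\delta_j^2\sum_i|\kappa_U*b_i(x)|^2\lesssim\eloc^2\sum_i\int_{\operatorname{supp}b_i}|\kappa_U(x-y)|^2\di y\lesssim\eloc^2U .
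\]
Because $\|\omega_{U,p}\|_2^2=4/U$, we obtain $\E\|\omega_{U,p}P_UZ\|_2^2\lesssim\eloc^2$. By Markov's inequality, $p$ fails at a level $U\le1/h$ with probability
\[
 \lesssim\eloc^2U^{2s+2a+1}\le(hU)^{2s+2a+1}\le(hU)^{2s+1}.\qedhere
\]
\end{proof}

\subsection{Upper bound for $k_e$ (Theorem \ref{thm:k})}

Part (i) of the next proposition is the Bernstein-type inequality announced in the introduction. Part (ii) is a stability estimate. In (i), the two models need not be close.

\begin{prop}\label{prop:bern}
Let $\theta,\tilde\theta\in\cH_s(R)$ with $a\le\tilde a$, let $V\ge1$, and put
\[
 g(x):=(x-T\gamma)\big(\cO_\theta(x)-\cO_{\tilde\theta}(x)\big).
\]
\begin{enumerate}
\item[(i)] We have $g\in H^1(\R)$ and $\|g'\|_2\lesssim V\|g\|_2+V^{-(s+a+1)}$.
\item[(ii)] If $\|g\|_2\le C_1V^{-(s+a+2)}$, then $\|\tilde k_e-k_e\|_2\lesssim V^{-s}$, with a constant that also depends on $C_1$.
\end{enumerate}
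\end{prop}

\begin{proof}
Define
\[
 F(u):=e^{-iT\gamma u}\F[\cO_\theta-\cO_{\tilde\theta}](u),\qquad \varphi_\circ(u):=e^{-iT\gamma u}\varphi(u),\qquad z:=\tilde\varphi/\varphi .
\]
Put also $d:=d_0+\F[\tilde k_e-k_e]$ with $d_0:=\tilde\gamma-\gamma$. The option functions decay exponentially, so $F\in C^1\cap H^1$ and $|F'|=|\F g|$. We express all bounds through the finite number
\[
 E:=\|F\|_2+V\|F'\|_2+V^{-(s+\tilde a+1)} .
\]

\emph{Step 1: A differential equation.} By \eqref{psi} and \eqref{CM},
\[
 qF=\varphi_\circ(z-1),\qquad z'=iTdz,\qquad\varphi_\circ'=iT\varphi_\circ\F k_e .
\]
Differentiating the first identity gives
\begin{equation}\label{ode}
 iT\varphi_\circ z\,d=qF'+\br uF_1,\qquad F_1:=\frac{q'-iTq\,\F k_e}{\br u}\,F .
\end{equation}
From $\|k_e\|_1\le R$ and \eqref{ibp} with $s=1$ we have $\br u|\F k_e|\lesssim1+|\F[k_e']|$. Thus
\[
 \|F_1\|_2\lesssim\|F\|_2+\|F\|_\infty\lesssim\|F\|_2+\|F'\|_2\le E.
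\]
Since $|\varphi_\circ z|=|\tilde\varphi|\asymp\br u^{-\tilde a}$, equation \eqref{ode} yields $\|d\|_{L^2[-V,V]}\lesssim V^{\tilde a+1}E$.

\smallskip
\emph{Step 2: Extrapolation of $d$.} By \eqref{ibp} there are numbers $d_1,\dots,d_s$ and a function $e_s$ with $\|e_s\|_2\lesssim1$ such that
\[
 d(u)=\sum_{j=0}^sd_ju^{-j}+u^{-s}e_s(u).
\]
All norms on the span of $1,v^{-1},\dots,v^{-s}$ in $L^2[\frac12,1]$ are equivalent. After rescaling, this gives
\[
 \sum_{j=0}^s|d_j|V^{1/2-j}\lesssim\|d\|_{L^2[V/2,V]}+V^{-s}\lesssim V^{\tilde a+1}E .
\]
We use Step 1 on $[-V,V]$ and the expansion outside this interval, and obtain
\begin{equation}\label{dbound}
 V^{1/2}|d_0|+\|d-d_0\|_2\lesssim V^{\tilde a+1}E .
\end{equation}

\emph{Step 3: The tail of $F$.} Choose $v\in[V/2,V]$ with $|F(v)|\le(2/V)^{1/2}\|F\|_2$. Then
\begin{equation}\label{zv}
 |z(v)-1|=\frac{|q(v)F(v)|}{|\varphi(v)|}\lesssim V^{a+3/2}E .
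\end{equation}
On $[v,\infty)$ we have $|z|\lesssim V^{a-\tilde a}$, because $a\le\tilde a$. Integrating $z'=iTdz$ and using \eqref{dbound}, we find for $u\ge V$
\[
 |z(u)-1|\lesssim V^{a+3/2}E+V^{a-\tilde a}\big(u|d_0|+u^{1/2}\|d-d_0\|_2\big)\lesssim V^{a+1/2}uE .
\]
Hence $|F(u)|\lesssim V^{a+1/2}u^{-a-1}E\le V^{1/2}E/u$. As $|F|$ is even,
\[
 \|F\|_{L^2(|u|>MV)}\le CM^{-1/2}E\qquad\text{for all }M\ge1,
\]
with $C$ independent of $M$. A shift by $2MV$ moves $[-MV,MV]$ into this tail region, so
\[
 \|F\|_{L^2[-MV,MV]}\le\|F\|_{L^2(|u|>MV)}+\|F(\cdot+2MV)-F\|_2\le CM^{-1/2}E+2MV\|F'\|_2 .
\]
Fix $M$ with $2CM^{-1/2}\le1/2$. Then $\|F\|_2\le E/2+2MV\|F'\|_2$, and therefore
\begin{equation}\label{Ebound}
 E\lesssim V\|g\|_2+V^{-(s+a+1)} .
\end{equation}

\emph{Step 4: Conclusion.} For $|u|\ge V$, equation \eqref{ode} gives $|uF'|\lesssim|u|^{-\tilde a-1}|d|+|F_1|$. With \eqref{dbound},
\[
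 \|uF'\|_2\lesssim V\|F'\|_2+V^{-\tilde a-1}\big(V^{1/2}|d_0|+\|d-d_0\|_2\big)+\|F_1\|_2\lesssim E .
\]
Together with \eqref{Ebound}, this proves (i).

Under the hypothesis of (ii), \eqref{Ebound} gives $E\lesssim V^{-(s+a+1)}$, and \eqref{zv} gives $|z(v)-1|\lesssim V^{1/2-s}$. For $V$ larger than a constant we thus have $1/2\le|z(v)|\lesssim V^{a-\tilde a}$. So $V^{\tilde a-a}\lesssim1$, and for bounded $V$ this is trivial. Now \eqref{dbound} and Plancherel's identity yield $\|\tilde k_e-k_e\|_2\lesssim V^{\tilde a+1}E\lesssim V^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
We apply Lemma \ref{lem:sel} with $r=s$ and $c_0=1$. For the true model, the residuals in \eqref{test2} are $\delta_j\xi_j$. Since $|\F\mathbf 1_{[x_j,x_{j+1})}|\le x_{j+1}-x_j$, the two squared norms in \eqref{test2} have total expectation at most $2U\eglob^2$. The true model therefore fails at a level $U\le1/h$ with probability at most $2\eglob^2U^{2s+2T\alpha+5}\le2(hU)^{2s+1}$. This is condition (a).

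For (b), let the true model and another candidate pass at a level $U\le1/h$. Label them $\theta,\tilde\theta$ so that $a\le\tilde a$, and let $g$ be as in Proposition \ref{prop:bern}. As $a$ is the smaller of the two values, the definition of $h$ implies $\Delta\le1/U$ and $Ae^{-A}\le U^{-(s+a+2)}$. Put $Q_0g:=\sum_{j<N}g(x_j)\mathbf 1_{[x_j,x_{j+1})}$. Subtracting the residuals in \eqref{test2} and using $|\gamma|\le R$, we get
\[
 \|\F Q_0g\|_{L^2[-U,U]}\lesssim U^{-(s+a+2)} .
\]
Since $|g(x)|\lesssim\br xe^{-|x|}$, we also have $\|g-Q_0g\|_2\lesssim\Delta\|g'\|_2+Ae^{-A}$. Hence
\[
 \|g\|_2\lesssim\|\F g\|_{L^2[-U,U]}+U^{-1}\|g'\|_2\lesssim U^{-(s+a+2)}+U^{-1}\|g'\|_2 .
\]
Insert Proposition \ref{prop:bern}(i) with $V=c_1U$, where the constant $c_1>0$ is so small that the resulting multiple of $\|g\|_2$ can be absorbed. If $U\ge1/c_1$, this gives $\|g\|_2\lesssim U^{-(s+a+2)}$, and part (ii) yields $\|\tilde k_e-k_e\|_2\lesssim U^{-s}$. For $U<1/c_1$ the same bound follows from $\|\tilde k_e-k_e\|_2\le2R$.

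The last assertion of the theorem holds because its hypothesis implies $Ae^{-A}\lesssim\Delta^{s+T\alpha+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

We perturb the option function of a gamma process on short intervals and show that the result is again the option function of a self-decomposable model.

Put $\bar a:=T\bar\alpha$ and $\kappa_0:=2+4\bar a$. Throughout, $a\in[\bar a/2,\bar a]$, $\kappa\in[\kappa_0,2\kappa_0]$ and
\[
 b:=-a\log(1+1/\kappa)\in[-1/4,0].
\]
Constants now depend only on $T,s,\bar\alpha$ and on the order of the derivative being estimated. They do not depend on the small parameters $c,h\in(0,1)$ used below.

Let $\cL f(z)=\int_0^\infty e^{-zy}f(y)\di y$ for $\operatorname{Re}z>0$. Let $m_a(y):=y^{a-1}\mathbf 1_{\{y>0\}}/\Gamma(a)$, so that $\cL m_a=z^{-a}$. Fix an integer $n\ge\bar a+1$. For a smooth function $f$ that vanishes on $(-\infty,0]$ and has polynomially bounded derivatives, define $D^af:=(m_{n-a}*f)^{(n)}$. Then $\cL D^af=z^a\cL f$, and $D^af$ vanishes to the left of the support of $f$.

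If $w$ is supported in $[0,\infty)$, $yw$ is bounded and $\|w\|_1\le1/2$, then $1+\cL w$ has no zeros and
\begin{equation}\label{neumann}
 -\frac{(1+\cL w)'}{1+\cL w}=\cL\big[(yw)*\pi_w\big],\qquad \pi_w:=\sum_{l\ge0}(-w)^{*l}.
\end{equation}
The measure $\pi_w$ differs from the Dirac mass at zero by at most $2\|w\|_1$ in total variation.

\begin{lemma}\label{lem:build}
Let $g$ be real and continuous on $\R$, with compact support in $[0,\infty)$. Suppose that
\[
 M(z):=z^{-a}+(z-\kappa)(z-\kappa-1)\cL g(z)
\]
has no zeros for $\operatorname{Re}z>0$, and that $-M'/M=\beta+\cL H$ with $\beta\in\R$ and a smooth real function $H$ on $[0,\infty)$ satisfying $|H-a|\le a/2$ and $|H'|\le a/2$. Then
\[
 T\gamma=b+\beta,\qquad Tk_e(y)=e^{-\kappa y}H(y)\mathbf 1_{\{y>0\}}
\]
defines a self-decomposable model with $\E[e^{2X_T}]\lesssim e^{\beta}$. Its option function is
\begin{equation}\label{pert}
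 \cO(x)=\cO_0(x)+\kappa^ae^{-\kappa(x-b)}g(x-b),
\end{equation}
where $\cO_0$ belongs to the model $\theta_0$ with $g=0$, $\beta=0$ and $H=a$.
\end{lemma}

\begin{proof}
The function $Tk(y)=e^{-(\kappa+1)y}H(y)$ is positive and decreasing on $(0,\infty)$. Put $\Phi(u):=e^{ibu}\kappa^aM(\kappa-iu)$ for $\operatorname{Im}u>-\kappa$. Then $\Phi(0)=1$ and $\Phi'/\Phi=iT\gamma+iT\F k_e$. Hence $\Phi=e^{T\psi}$, with $\psi$ given by the formula in \eqref{psi}.

The choice of $b$ gives $\Phi(i)=e^{-b}\kappa^a(\kappa+1)^{-a}=1$. The real number $-\psi(i)$ is the left-hand side of \eqref{mart}, so the martingale condition holds and $\Phi=\varphi$. The bound on $\E[e^{2X_T}]=e^{T\psi(-i)}$ follows from $\kappa\ge2$. Finally, $(z-\kappa)(z-\kappa-1)=-q(u)$ at $z=\kappa-iu$. Thus \eqref{CM} gives $\F[\cO-\cO_0](u)=e^{ibu}\kappa^a\cL g(\kappa-iu)$, which is \eqref{pert}.
\end{proof}

We use two standard facts from \cite[Theorems 2.2 and 2.5]{Ts}. If two hypotheses have Kullback--Leibler divergence at most one, then the root mean squared minimax risk is at least a universal multiple of their distance. The same holds for $M_0+1\ge3$ hypotheses and their minimal pairwise distance, provided each has divergence at most $\frac1{10}\log M_0$ from a fixed one among them. Under Assumption \ref{ass:low}, the divergence of a model from $\theta_0$ is
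\[
 \frac12\sum_j\delta_j^{-2}\big(\cO(x_j)-\cO_0(x_j)\big)^2,
\]
where the sum runs over the strikes at which the two prices differ.

\subsubsection*{Lower bound for $\gamma$ and $\alpha_j$}

One perturbation serves for all parameters. Put $\tau:=ch^{s-1}$ and $a:=\bar a-\tau$, where $c$ is so small that $\tau\le\min(1/8,\bar a/2)$. Until Step 4 we work in the rescaled variable $t=y/h$. Fix a smooth $\chi_0$ that equals one on $(-\infty,1]$ and zero on $[2,\infty)$.

\smallskip
\emph{Step 1: A new singularity.} Let $S-\tau$ be gamma distributed with shape $\tau$ and rate one, so that $\E S=2\tau$. Define
\[
 f_a(t):=\E[m_a(t-S)]-m_a(t),\qquad\text{so that}\quad z^{-a}+\cL f_a(z)=z^{-a}e^{-\tau z}(1+z)^{-\tau}.
\]
We claim that $f_a$ is smooth near $[1,\infty)$ and
\begin{equation}\label{fa}
 |f_a^{(l)}(t)|\lesssim\tau t^{a-2-l},\qquad t\ge1,\ l\ge0,
\end{equation}
and that the same holds with $a+1$ or $a+2$ in place of $a$.

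Fix $t_0\ge1$ and split the law of $S$ by the weights $\chi_0(4x/t_0)$ and $1-\chi_0(4x/t_0)$. The function $x\mapsto\chi_0(4x/t_0)\,m_a^{(l)}(t_0-x)$ has Lipschitz constant $\lesssim t_0^{a-2-l}$ on $[0,\infty)$. So the first part, together with the term $-m_a$, contributes $\lesssim t_0^{a-2-l}\,\E S$ to $f_a^{(l)}(t_0)$. The second part has a smooth density supported in $[t_0/4,\infty)$. Its derivatives are $\lesssim\tau e^{-t_0/4}$, because $1/\Gamma(\tau)\lesssim\tau$ and $t_0/4-\tau\ge1/8$. Its convolution with $m_a$ contributes $\lesssim\tau t_0^ae^{-t_0/4}$. This proves \eqref{fa}.

\smallskip
\emph{Step 2: Cutting off.} Let $L_h:=(\partial-\kappa h)(\partial-(\kappa+1)h)$ and $B(t):=h^{-1}(e^{(\kappa+1)ht}-e^{\kappa ht})\mathbf 1_{\{t>0\}}$. Then $\Lambda:=B*f_a$ solves $L_h\Lambda=f_a$ and vanishes on $(-\infty,0]$. Since $f_a=f_{a+1}'$,
\[
 \Lambda=B'*f_{a+1},\qquad\Lambda'=f_{a+1}+B''*f_{a+1},
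\]
where $B'$ and $B''$ are the classical derivatives on $(0,\infty)$. They are uniformly bounded on $(0,2]$. As $m_{a+1}$ is increasing, $f_{a+1}\le0$, and thus $\int_0^2|f_{a+1}|=|f_{a+2}(2)|\lesssim\tau$. Hence $|\Lambda|\lesssim\tau$ on $[0,2]$ and $|\Lambda'|\lesssim\tau$ on $[1,2]$. By the differential equation and \eqref{fa}, each higher derivative of $\Lambda$ is also $\lesssim\tau$ on $[1,2]$.

The function
\[
 r:=L_h(\chi_0\Lambda)-f_a=L_h\big((\chi_0-1)\Lambda\big)
\]
is smooth, vanishes for $t\le1$ and equals $-f_a$ for $t\ge2$. With $\mu:=\min(1,\bar a/4)$ we therefore have $|r^{(l)}(t)|\lesssim\tau t^{a-1-\mu-l}$ for all $t>0$.

\smallskip
\emph{Step 3: Factorization.} We may differentiate
\[
 (m_{n-a}*r)(t)=\frac{t^{n-a}}{\Gamma(n-a)}\int_0^1(1-x)^{n-a-1}r(tx)\di x
\]
under the integral, since $|\partial_t^l\,r(tx)|\lesssim\tau t^{a-1-\mu-l}x^{a-1-\mu}$ and $a-\mu\ge\bar a/4$. It follows that $w_0:=D^ar$, which vanishes for $t\le1$, satisfies
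\begin{equation}\label{wbound}
 |w_0^{(l)}(t)|\lesssim\tau\br t^{-1-\mu-l}.
\end{equation}
Let $S'$ be gamma distributed with shape $1-\tau$ and rate one, and put $w(t):=\E[(w_0+w_0')(t+\tau-S')]$. The moments of $S'$ are uniformly bounded, so $w$ satisfies \eqref{wbound} as well. It vanishes for $t\le1-\tau$, and $\cL w=e^{\tau z}(1+z)^\tau z^a\cL r$. Consequently,
\[
 M_1(z):=z^{-a}+\cL[L_h(\chi_0\Lambda)](z)=z^{-a}e^{-\tau z}(1+z)^{-\tau}\big(1+\cL w(z)\big).
\]
For small $c$ we have $\|w\|_1\le1/2$, and \eqref{neumann} gives
\[
 -M_1'/M_1=\tau+\cL\big[a+\tau e^{-t}+W\big],\qquad W:=(tw)*\pi_w .
\]
The function $W$ vanishes near zero. By \eqref{wbound}, $\|W^{(l)}\|_\infty\lesssim\tau$ for $l\ge0$ and $\|W^{(l)}\|_1\lesssim\tau$ for $l\ge1$.

\smallskip
\emph{Step 4: The second model.} Put $g(y):=h^{a+1}(\chi_0\Lambda)(y/h)$. In the notation of Lemma \ref{lem:build}, $M(z)=h^aM_1(hz)$, and so
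\[
 \beta=h\tau,\qquad H(y)=a+\tau e^{-y/h}+W(y/h).
\]
On $(0,\infty)$ we have $|(H-a)^{(l)}|\lesssim ch^{s-1-l}$ and $\|H^{(s)}\|_{L^1}\lesssim\tau h^{1-s}=c$. Since $s\ge2$, Lemma \ref{lem:build} applies for small $c$. It yields a model $\tilde\theta$ with activity $(a+\tau)/T=\bar\alpha$. Both $\theta_0$ and $\tilde\theta$ lie in $\cG_s(R_0)\cap\mathcal S(\bar\alpha)$ for a suitable $R_0$. Near $0+$ their functions $Tk_e$ differ by $\tau e^{-(\kappa+1/h)y}$. Hence
\begin{equation}\label{sep}
 T|\tilde\gamma-\gamma|=ch^s,\qquad T|\tilde\alpha_j-\alpha_j|=\frac{\tau(\kappa+1/h)^j}{j!}\ge\frac{c}{j!}\,h^{s-1-j}.
\end{equation}
By \eqref{pert}, their prices agree outside $[b,b+2h]$. Inside, they differ by $\lesssim\tau h^{a+1}\lesssim ch^{s+\bar a}$, because $h^{-\tau}\le h^{-h}\le2$.

\smallskip
\emph{Step 5: Choice of $h$.} If $\varepsilon_*^{2/(2s+2\bar a+1)}\ge\Delta_*$, let $h$ be this number and $\kappa=\kappa_0$. At most $3h/\Delta_*$ strikes lie in $[b,b+2h]\subset[-1,1]$. The divergence is thus $\lesssim c^2h^{2s+2\bar a+1}/\varepsilon_*^2=c^2$.

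Otherwise let $h=\Delta_*/3$. As $\kappa$ runs through $[\kappa_0,2\kappa_0]$, the point $b$ covers an interval whose length is bounded below. For small $\Delta_*$ we can therefore choose $\kappa$ so that $[b,b+2h]$ contains no strike, and the divergence is zero.

In both cases $h\asymp h_*$. For small $c$, part (i) follows from \eqref{sep}.\qed

\subsubsection*{Lower bound for $k_e$}

Let $a=\bar a$ and $\kappa=\kappa_0$. Put $h:=\varepsilon_*^{2/(2s+2a+5)}$ if this number is at least $\Delta_*$, and $h:=\Delta_*/4$ otherwise. Choose $n_h\asymp1/h$ disjoint intervals $(y_i,y_i+h)\subset[\frac12,1]$. In the second case choose them so that their translates by $b$ contain no strike. This is possible because there is room for $\lfloor2/\Delta_*\rfloor$ intervals, while $b+[\frac12,1]$ contains at most $1+1/(2\Delta_*)$ strikes.

Fix a real $\phi\in C_c^\infty(0,1)$, $\phi\ne0$. For $\sigma\in\{0,1\}^{n_h}$ define
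\[
 g_\sigma(y):=ch^{s+a+2}\sum_i\sigma_i\,\phi\Big(\frac{y-y_i}h\Big),\qquad w_\sigma:=(\partial-\kappa)(\partial-\kappa-1)D^ag_\sigma .
\]
The function $D^a\phi$ is smooth. Differentiating the kernel $m_{n-a}$ for $t\ge2$ shows $|(D^a\phi)^{(l)}(t)|\lesssim\br t^{-a-1}$. Since $a>0$,
\[
 |w_\sigma^{(l)}(y)|\lesssim ch^{s-l}\sum_i\Big\langle\frac{y-y_i}h\Big\rangle^{-a-1}\lesssim ch^{s-l}\br y^{-a-1}.
\]
In particular $\|w_\sigma\|_1\lesssim ch^s$. In Lemma \ref{lem:build} we now have $M=z^{-a}(1+\cL w_\sigma)$, and \eqref{neumann} gives
\[
 \beta=0,\qquad H_\sigma=a+(yw_\sigma)*\pi_{w_\sigma},\qquad|(H_\sigma-a)^{(l)}|\lesssim ch^{s-l}.
\]
For small $c$ we obtain models $\theta_\sigma\in\cH_s(R_0)\cap\mathcal S(\bar\alpha)$. They satisfy, uniformly in $y>0$,
\begin{equation}\label{lin}
 Tk_{e,\sigma}(y)=e^{-\kappa y}\big(a+yw_\sigma(y)+O(c^2h^{2s})\big).
\end{equation}

By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Ts}, there are $M_0+1$ vectors $\sigma$, including zero, with $M_0\ge2^{n_h/8}$ and pairwise Hamming distance at least $n_h/8$. For two of them put $f:=e^{-\kappa y}(g_\sigma-g_{\sigma'})$. For small $h$ we have $\|f\|_2\asymp ch^{s+a+2}$ and $\|f'\|_2\asymp ch^{s+a+1}$. The functions $w_\sigma$ vanish for $y<1/2$, and
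\[
 \big|\F[e^{-\kappa y}(w_\sigma-w_{\sigma'})](u)\big|=|\kappa-iu|^a\,|q(u)|\,|\F f(u)|\ge|u|^{a+2}|\F f(u)| .
\]
Plancherel's identity and H\"older's inequality therefore give
\[
 \big\|e^{-\kappa y}y(w_\sigma-w_{\sigma'})\big\|_2\gtrsim\big\||u|^{a+2}\F f\big\|_2\gtrsim\frac{\|f'\|_2^{a+2}}{\|f\|_2^{a+1}}\gtrsim ch^s .
\]
By \eqref{lin}, $\|k_{e,\sigma}-k_{e,\sigma'}\|_2\gtrsim ch^s$ for small $c$.

For the first choice of $h$, \eqref{pert} shows that the divergence of $\theta_\sigma$ from $\theta_0$ is
\[
 \lesssim\frac{c^2h^{2s+2a+4}}{\varepsilon_*^2}=\frac{c^2}h\lesssim c^2\log M_0 .
\]
For the second choice it is zero. Taking $c$ small proves part (ii).\qed

\section*{Appendix: Proof of Lemma \ref{lem:exp}}

On $\cG_s(R)$ we have $|k_e^{(j)}(0+)|+|k_e^{(j)}(0-)|\le\|k_e^{(j+1)}\|_1\le R$ for $j\le s-1$. On $\cH_s(R)$ the one-sided limits are bounded by the Sobolev embedding on the half-lines. Integration by parts on both half-lines gives
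\[
 \F f(u)=\frac iu\big(f(0+)-f(0-)+\F[f'](u)\big),
\]
and iteration yields \eqref{ibp}.

The case $s=1$ of \eqref{ibp}, combined with \eqref{psi}, shows $|\operatorname{Re}\psi'(u)+\alpha/u|\le|\F[k_e'](u)|/u$ for $u\ge1$. The right-hand side has a uniformly bounded integral over $[1,\infty)$ on $\cH_s(R)$, by the Cauchy--Schwarz inequality. Since $|\psi|\le2R$ on $[-1,1]$ and $|\varphi|$ is even, we get $|\varphi(u)|\asymp\br u^{-T\alpha}$. The class $\cG_s(R)$ is considered in this paper, and in the lemma, only for $s\ge2$. There $|\F[k_e'](u)|\le2R/|u|$, and the same conclusion follows.

Now let $\theta\in\cG_s(R)$ with $s\ge2$. By \eqref{psi} and \eqref{ibp}, $|\psi'(u)-\Psi_p'(u)|\le2R|u|^{-s}$, whatever the value of $\lambda$. Hence $\psi-\Psi_p$ has a limit as $u\to\infty$. As $k_e$ is integrable and of bounded variation, the Dirichlet--Jordan theorem gives
\[
 \operatorname{Im}\psi(u)-\gamma u=\int\frac{\sin(ux)}x\,k_e(x)\di x\longrightarrow\frac\pi2(\alpha_+-\alpha_-).
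\]
The function $\operatorname{Im}\Psi_p(u)-\gamma u$ has the same limit. So a real $\lambda$ can be chosen for which $\psi-\Psi_p\to0$. Integrating from $u$ to $\infty$ gives $|\psi(u)-\Psi_p(u)|\le2Ru^{1-s}$ for $u>0$, and complex conjugation covers $u<0$. Finally, taking real parts at $u=1$ and using $|\operatorname{Re}\psi(1)|\le\|k_e\|_1$, we obtain $|\lambda|\le R+(s-2)R+2R$.\qed

\begin{thebibliography}{99}

\bibitem{ACDD} Arandiga, F., Cohen, A., Donat, R. and Dyn, N. (2005). Interpolation and approximation of piecewise smooth functions. \emph{SIAM J. Numer. Anal.} \textbf{43} 41--57.

\bibitem{Ba} Batenkov, D. (2015). Complete algebraic reconstruction of piecewise-smooth functions from Fourier data. \emph{Math. Comp.} \textbf{84} 2329--2350.

\bibitem{BR} Belomestny, D. and Rei{\ss}, M. (2006). Spectral calibration of exponential L\'evy models. \emph{Finance Stoch.} \textbf{10} 449--474.

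\bibitem{CM} Carr, P. and Madan, D.B. (1999). Option valuation using the fast Fourier transform. \emph{J. Comput. Finance} \textbf{2} 61--73.

\bibitem{CT} Cont, R. and Tankov, P. (2004). Non-parametric calibration of jump-diffusion option pricing models. \emph{J. Comput. Finance} \textbf{7} 1--49.

\bibitem{DV} DeVore, R., Nowak, R.D., Parhi, R., Petrova, G. and Siegel, J.W. (2025). Optimal recovery meets minimax estimation. arXiv:2502.17671.

\bibitem{GN} Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.} \textbf{6} 135--170.

\bibitem{Le} Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} \textbf{35} 454--466.

\bibitem{LL} Lipman, Y. and Levin, D. (2010). Approximating piecewise-smooth functions. \emph{IMA J. Numer. Anal.} \textbf{30} 1159--1183.

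\bibitem{NR} Neumann, M.H. and Rei{\ss}, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} \textbf{15} 223--248.

\bibitem{QT} Qin, L. and Todorov, V. (2019). Nonparametric implied L\'evy densities. \emph{Ann. Statist.} \textbf{47} 1025--1060.

\bibitem{Sa} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem{So} S\"ohl, J. (2014). Confidence sets in nonparametric calibration of exponential L\'evy models. \emph{Finance Stoch.} \textbf{18} 617--649.

\bibitem{ST} S\"ohl, J. and Trabs, M. (2014). Option calibration of exponential L\'evy models: Confidence intervals and empirical results. \emph{J. Comput. Finance} \textbf{18} 91--119. arXiv:1202.5983.

\bibitem{T14} Trabs, M. (2014). Calibration of self-decomposable L\'evy models. \emph{Bernoulli} \textbf{20} 109--140, with supplement. arXiv:1111.1067.

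\bibitem{T15} Trabs, M. (2015). Quantile estimation for L\'evy measures. \emph{Stochastic Process. Appl.} \textbf{125} 3484--3521. arXiv:1405.6942.

\bibitem{Ts} Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}
\end{document}
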